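\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Example}{Example}

\newcommand{\ox}{\otimes}
\newcommand{\xra}{\xrightarrow}
\newcommand{\II}{\mathbb{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Frac}{\mathrm{Frac}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\tl}{\triangleleft}
\def\CA{{\mathscr A}}
\def\CC{{\mathscr C}}
\def\CD{{\mathscr D}}
\def\CF{{\mathscr F}}
\def\CG{{\mathscr G}}
\def\CM{{\mathscr M}}
\def\CP{{\mathscr P}}
\def\CR{{\mathscr R}}
\def\CZ{{\mathscr Z}}

\begin{document}
\title{Adjoining duals to abelian monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
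\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18M05; 18M15; 18E35; 16E50}

\begin{abstract}
\noindent Let $\CC$ be an abelian monoidal category with exact tensor product, simple unit and objects of finite length. We show that one elementary condition, called interpolation, is necessary and sufficient for $\CC$ to be a full monoidal subcategory, closed under subquotients, of an abelian category with exact tensor product in which the objects of $\CC$ have right duals. The larger category can be taken to consist of the bimodules over a simple von Neumann regular ring. Without the condition, even a faithful exact functor of this kind may fail to exist.

In the braided case of moderate growth we obtain a tensor category, and need no abelian structure to begin with. Every such linear category in which nonzero morphisms have nonzero tensor product admits a universal faithful functor to a braided tensor category. It follows that Deligne's theorem on super fibre functors holds without duals, provided there are no zero divisors. We also obtain a criterion for rigidity in terms of composition factors alone.
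\end{abstract}

\section*{Introduction}

Dual objects came into the theory of monoidal categories by way of coherence, in the work of Kelly \cite{Kel}, and by way of Tannaka duality, in the work of Saavedra Rivano \cite{SR}. For the first purpose their existence is a mild assumption. Delpeuch \cite{Delp} and Coulembier, Street and Van den Bergh \cite{CSV} proved that duals can be adjoined freely to any monoidal category without altering its homs. For the second purpose the categories must be abelian with exact tensor product, and the free construction does not provide this. The theory of abelian envelopes \cite{CEOP} starts from a category which has duals and tries to supply the kernels. Flake, Gruber and Heidersdorf \cite{FGH} have recently carried that out for the free autonomous category on one object.

Here we ask when duals can be adjoined within the abelian world. The question is analogous to embedding a monoid in a group, or a ring in a field, so one expects a cancellation condition. We prove two theorems.

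The first, Theorem~\ref{main1}, assumes nothing about commutativity or growth. Let $\CC$ be abelian with exact tensor product, simple unit and objects of finite length. Say that $\CC$ satisfies \emph{interpolation} if a composite
\[ X\ox U\xra{1\ox u}X\ox A\ox P\xra{b\ox 1}B\ox P \]
vanishes only when there is a subobject $K\subseteq A$ such that $u$ lands in $K\ox P$ and $b$ kills $X\ox K$. We prove that this holds if and only if right duals can be adjoined to all objects of $\CC$ while keeping the tensor product exact and creating no new morphisms or subobjects in $\CC$. The duals are found among bimodules over a simple von Neumann regular ring. Embeddings in bimodule categories were studied by Hai \cite{Hai}, but over a general ring the tensor product of bimodules is only right exact. For categories which already have duals, the theorem is an algebraic counterpart of Popa's realization of standard invariants by subfactors \cite{Popa}. The theorem adjoins one generation of duals. We have not been able to iterate it in general.

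The second result, Theorems~\ref{main2} and~\ref{univ}, supplies all duals at once. Let $\CC$ be any additive braided category of moderate growth. We prove that $\CC$ has a faithful braided functor to a braided tensor category if and only if nonzero morphisms have nonzero tensor product, and that there is then a universal one, $\CC\to\Frac\CC$. The closest earlier result is O'Sullivan's super Tannakian hull \cite{OS}, which requires $\CC$ to be rigid, symmetric and of characteristic $0$; see \cite{CEO} for its relation to tensor ideals. The analogy with fields of fractions is his. Our starting point is an idea of Etingof and Penneys \cite{EP}, who used linear dependence among permutation braids to show that non-negligible objects of moderate growth have duals; McRae \cite{McR} has developed it for pivotal r-categories. We extract from the same dependence a form of Cramer's rule, valid for every object and every morphism. We combine it with the Cayley functor of \cite{CSV}.

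Section~\ref{Sint} introduces interpolation and gives a category to which duals cannot be adjoined even faithfully. Sections~\ref{Smod} and~\ref{Ssplit} show how to split the exact sequences of a module category, and Section~\ref{Sbimod} deduces the first theorem. The rest of the paper uses only the terminology of Section~\ref{Sint}. Cramer's rule is proved in Section~\ref{Scramer}. Section~\ref{Stamb} localizes a category of Tambara modules, Section~\ref{Sfrac} finds $\Frac\CC$ inside its centre, and Section~\ref{Suniv} proves universality. Section~\ref{Sapp} contains the applications to fibre functors and rigidity. Section~\ref{Scomm} discusses the limits of both theorems.

\tableofcontents

\section{Interpolation}\label{Sint}

All categories and functors are linear over a field $k$, and tensor products are bilinear. Monoidal functors are strong unless we say otherwise, and coherence isomorphisms are suppressed. We write $XY$ for $X\ox Y$, and $Xf$, $fX$ for $1_X\ox f$, $f\ox1_X$. Composition is always written $\circ$. As in \cite{CSV}, a duality $X\dashv Y$ has counit $XY\to\II$ and unit $\II\to YX$. Left and right duals are denoted by $X^*\dashv X\dashv X^\vee$.

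A \emph{biexact category} is an abelian monoidal category whose tensor product is exact in each variable. A \emph{ring category} is an essentially small biexact category with simple unit in which every object has finite length. A \emph{tensor category} is a ring category in which every object has both duals. In contrast to \cite{EGNO}, the field $\End(\II)$ may be larger than $k$. We use the standard facts on Serre quotients and left exact functors from \cite{Gab}.

A \emph{module} over a ring category $\CC$ is an essentially small abelian category $\CM$ with a left action of $\CC$ which is exact in each variable. For $b:XA\to B$ in $\CC$, the subobjects $K\subseteq A$ such that $b$ kills $XK$ are closed under finite sums. So there is a largest one, which we call $K_b$.

We say that $\CM$ satisfies \emph{interpolation} when, for all $b:XA\to B$ in $\CC$ and $u:U\to AP$ in $\CM$,
\begin{equation}\label{interp}
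 bP\circ Xu=0\quad\Longrightarrow\quad u\text{ factors through }K_bP .
\end{equation}
The converse implication always holds. We say that $\CC$ satisfies interpolation when it does so as a module over itself.

\begin{Example}
Condition \eqref{interp} says that composition
\[ \int^{A}\CC(XA,B)\ox_k\CM(U,AP)\longrightarrow\CM(XU,BP) \]
is injective. Let $\CC$ consist of the finite-dimensional spaces graded by a monoid, with associator given by any $3$-cocycle. Then interpolation means that the equations $xa=xa'$ and $ay=a'y$ together imply $a=a'$. In particular it holds for all cancellative monoids, including those of Malcev \cite{Mal} which embed in no group.
\end{Example}

\begin{lemma}\label{core}
Suppose that $X$ has a right dual in a biexact category and that $S\subseteq XA$. There is a subobject $K\subseteq A$ such that, for all $P$ and all $S'\subseteq AP$, we have $XS'\subseteq SP$ if and only if $S'\subseteq KP$.
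\end{lemma}
\begin{proof}
Put $B=XA/S$ and let $K$ be the kernel of the mate $A\to X^\vee B$ of the projection. Then $KP$ is the kernel of the mate of $XAP\to BP$.
\end{proof}

So the abelian analogue of the full faithfulness theorem of \cite{CSV} needs a hypothesis. Even faithfulness can fail.

\begin{proposition}\label{obstruction}
There is a ring category $\CC$ admitting no faithful exact monoidal functor to a biexact category in which the images of the objects of $\CC$ have right duals.
\end{proposition}
\begin{proof}
Put $\Lambda=k[s]/(s^2)$ and $\Lambda'=k[t]/(t^2)$. Let $\CC$ be the direct sum of the finite-dimensional vector spaces, which provide the unit, and of categories $\CC_{ij}$ for $0\le i<j\le3$. Here $\CC_{01}$ and $\CC_{02}$ consist of finite-dimensional modules over $\Lambda$, while $\CC_{13}$ and $\CC_{23}$ consist of those over $\Lambda'$, and $\CC_{03}$ of those over $\Lambda\ox_k\Lambda'$. The category $\CC_{12}$ is semisimple with two simple objects $A$ and $B$, each regarded as a copy of $k$.

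The products $\CC_{ij}\times\CC_{jl}\to\CC_{il}$ are given by $\ox_k$, and the other products between the $\CC_{ij}$ are zero. On $\CC_{01}\times\CC_{12}\times\CC_{23}$, let the associator be $1$ when the middle factor is $A$, and $1+st$ when it is $B$. The pentagon holds because fourfold products of the $\CC_{ij}$ vanish.

Take $X=\Lambda$ and $X_0=k$ in $\CC_{01}$, and $Y=\Lambda'$ and $Y_0=k$ in $\CC_{23}$. Identity maps give $f:XA\to XB$ and $g:AY\to BY$, and likewise $f_0$ and $g_0$. Then
\[ f_0Y=X_0g,\qquad fY_0=Xg_0,\qquad f_0Y_0=X_0g_0,\qquad fY\neq Xg . \]
Apply an exact monoidal functor under which $X$ and $X_0$ acquire right duals. Write $\Gamma$ for graphs, and let $K,K_0\subseteq A\oplus B$ correspond to $\Gamma_f,\Gamma_{f_0}$ under Lemma~\ref{core}. The first two equations give $\Gamma_g\subseteq K_0Y$ and $\Gamma_{g_0}\subseteq KY_0$. With the third,
\[ X_0K_0Y_0\subseteq\Gamma_{f_0}Y_0=X_0\Gamma_{g_0}\subseteq X_0KY_0 . \]
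Thus $Z=(K_0+K)/K$ satisfies $X_0ZY_0=0$. Since $X$ and $Y$ are self-extensions of $X_0$ and $Y_0$, also $XZY=0$. Hence $X\Gamma_g\subseteq XK_0Y\subseteq XKY\subseteq\Gamma_fY$, and the functor identifies $Xg$ with $fY$.
\end{proof}

\section{Models}\label{Smod}

Fix a ring category $\CC$ and a module $\CM$ satisfying interpolation. We want to split the epimorphisms of $\CM$ without spoiling the exactness of the action. To do so we study representations of $\CM$ in which splittings have been chosen.

Let $\widehat\CM=\mathrm{Ind}(\CM^\op)$ be the category of left exact functors from $\CM$ to vector spaces, and define $\widehat\CC$ likewise. These are Grothendieck categories. Every object is a filtered colimit of representables $h_M=\CM(M,-)$, and injective objects are exact functors. The rule $h_X\ox h_M=h_{XM}$ extends to an action of $\widehat\CC$ on $\widehat\CM$ which is exact and cocontinuous in each variable. For $V\in\widehat\CM$, $X\in\CC$ and $P\in\CM$, put
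\[ V^X=V(X\ox-)\in\widehat\CM,\qquad V_P=V(-\ox P)\in\widehat\CC . \]
We use the superscript notation in $\widehat\CC$ too, so that $(V^X)_P=(V_P)^X$. These functors of $V$ are right adjoint to the exact functors $h_X\ox-$ and $-\ox h_P$, so they preserve injectives. Let $\eta:V\to(h_X\ox V)^X$ be the unit, and let $\kappa:h_X\ox V_P\to(h_X\ox V)_P$ be the mate of $\eta_P$.

\begin{lemma}\label{kappa}
For $b:XA\to B$, the kernel of
\[ V(AP)\xra{\ \eta\ }(h_X\ox V)(XAP)\xra{\ bP\ }(h_X\ox V)(BP) \]
is $V(K_bP)$. Moreover, $\kappa$ is a monomorphism.
\end{lemma}
\begin{proof}
For $V=h_U$ the first assertion is \eqref{interp}, and it passes to filtered colimits. Any element of $(h_X\ox V_P)(B)$ is the image of some $b\in h_{XA}(B)$ under $h_X\ox v$, where $v:h_A\to V_P$ corresponds to an element of $V(AP)$. If $\kappa$ kills the element, the first assertion shows that $v$ factors through $h_A\to h_{K_b}$. But $b$ vanishes in $h_{XK_b}(B)$.
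\end{proof}

A \emph{model} is an injective $V\in\widehat\CM$ equipped, for every epimorphism $\pi:Q\to P$ of $\CM$, with a section $\gamma_\pi:V_P\to V_Q$ of $V_\pi$. Morphisms of models are natural transformations commuting with the sections. They are called \emph{embeddings} when they are monic in $\widehat\CM$. If $V$ is a model then so is $V^X$, with sections $\gamma_\pi^X$. This is functorial in $V$ and $X$, and $(V^X)^Y=V^{XY}$.

For injective $V$, the map $V_\pi$ is an epimorphism with injective kernel $V_{\ker\pi}$. Hence any section defined on a subobject of $V_P$ extends to $V_P$. In particular every injective object underlies a model. More generally, we have:
\begin{itemize}
\item[(E)] Let $V$ be a model, let $W$ be injective and put $V'=V\oplus W$. Any sections of the maps $V'_\pi$, given on subobjects of the $W_P$, extend to a model structure on $V'$ for which $V\to V'$ is an embedding.
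\end{itemize}

\begin{lemma}\label{amalg}
Let $i:U\to U'$ be an embedding and let $f:U\to V^X$ be a morphism of models. There are an embedding $j:V\to V'$ and a morphism of models $f':U'\to V'^X$ with $f'\circ i=j^X\circ f$. When $U=0$, the mate $h_X\ox U'\to V'$ of $f'$ can be taken to be monic.
\end{lemma}
\begin{proof}
Write $U'=U\oplus U''$ in $\widehat\CM$. Choose an injective $W\supseteq h_X\ox U''$ and put $V'=V\oplus W$ and $f'=f\oplus\eta$. We need sections $\gamma'_\pi$ on $V'$, extending those on $V$, such that
\[ \gamma_\pi'^X\circ f'_P=f'_Q\circ\gamma_\pi : U'_P\longrightarrow (V'_Q)^X . \]
This is automatic on $U_P$. On $U''_P$, after passing to mates, it prescribes $\gamma'_\pi\circ\kappa$ to be a certain map $h_X\ox U''_P\to V'_Q$ whose composite with $V'_\pi$ is $\kappa$. By Lemma~\ref{kappa}, this is a section on a subobject of $W_P$. Now apply (E).
\end{proof}

\section{Splitting a module}\label{Ssplit}

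Say that a subobject $S\subseteq EP$, with $E\in\CC$ and $P\in\CM$, has \emph{full support} when it lies in $E'P$ for no proper subobject $E'\subset E$.

\begin{proposition}\label{split}
Let $\CM$ satisfy interpolation. There are a module $\CM'$ satisfying interpolation and a faithful exact module functor $\Sigma:\CM\to\CM'$ with the following properties.
\begin{itemize}
\item[(i)] The functor $\Sigma$ takes epimorphisms to split epimorphisms.
\item[(ii)] For all $P,Q\in\CM$ there is a morphism $g:\Sigma P\to\Sigma Q$ such that $Eg$ maps $\Sigma S$ onto $E\,\Sigma Q$ whenever $S\subseteq EP$ has full support.
\end{itemize}
\end{proposition}
\begin{proof}
Consider linear functors $F$ from models to vector spaces, working in a larger universe. Then $\CC$ acts by $(XF)(V)=F(V^X)$, and this is exact in $F$. Put $(\Sigma M)(V)=V(M)$. This is exact in $M$, and $X\,\Sigma M=\Sigma(XM)$. The components at $\II$ of the $\gamma_\pi$ form a section of $\Sigma\pi$.

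Start with the image of $\Sigma$ and these sections. Closing up countably many times, we obtain a small abelian subcategory $\CF$ of the functor category which is stable under the action and has exact inclusion. It need not be full.

Call $x\in F(V)$ \emph{effaceable} when it is killed by some embedding $V\to V'$. Lemma~\ref{amalg} with $X=\II$ shows that the effaceable elements form a subfunctor. The same lemma with $f$ an identity, together with the fact that $j^X$ is an embedding when $j$ is, gives:
\begin{equation}\label{eff}
x\in F(V^X)\text{ is effaceable for }F\iff x\text{ is effaceable for }XF .
\end{equation}
So the functors all of whose elements are effaceable form a Serre subcategory of $\CF$ which is stable under the action. Let $\CM'$ be the quotient. If $M\ne0$ then $\Sigma M$ is nonzero on any model containing $h_M$, and it has no nonzero effaceable element. Thus $\Sigma:\CM\to\CM'$ is faithful and exact, and (i) holds.

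\emph{The action is exact in the first variable.} Let $0\to X'\xra{i}X\xra{p}X''\to0$ be exact and let $V$ be a model. Then
\[ 0\to V^{X'}\to V^X\to V^{X''}\to0 \]
is pointwise exact. Lemma~\ref{amalg} gives an embedding $j:V\to V'$ and a morphism $r:V^X\to V'^{X'}$ with $r\circ V^i=j^{X'}$. The difference $j^X-V'^i\circ r$ equals $r'\circ V^p$ for a morphism of models $r'$, and then $V'^p\circ r'=j^{X''}$. So $j$ induces a null-homotopic map of complexes of models. Therefore, for any $F$, all homology of $0\to X'F\to XF\to X''F\to0$ is effaceable.

\emph{Interpolation holds.} Suppose that $b:XA\to B$ and $u:U\to AP$ satisfy $bP\circ Xu=0$ in $\CM'$. Replacing $U$ by its image, we may assume that $u$ is an inclusion in $\CF$. Take $y\in U(V)\subseteq P(V^A)$. By the last part of Lemma~\ref{amalg} there is a morphism of models $e:V\to V'^X$ with monic mate. By Lemma~\ref{kappa}, the composite $V'^b\circ e^A$ factors as
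\[ V^A\longrightarrow V^{A/K_b}\longrightarrow V'^B , \]
where the second map is an embedding. The image of $y$ in $P(V'^B)$ is the image of $U(e)y\in(XU)(V')$ under $bP\circ Xu$, so it is effaceable. Hence so is the image of $y$ in $P(V^{A/K_b})$. By \eqref{eff}, the map $U\to(A/K_b)P$ is zero in $\CM'$.

\emph{Property} (ii) \emph{holds.} The section of $\Sigma$ applied to the projection $\pi:P\oplus Q\to P$ has the form $(1,g)$. Let $S\subseteq EP$ have full support, and take a model $V$ and an element $q\in V(EQ)$. Choose an injective $W\supseteq h_S$. The inclusion of $S$ is an element $v\in W(S)\subseteq W(EP)$. The corresponding map $h_E\to W_P$ sends $e:E\to E''$ to the restriction of $eP$ to $S$. It is monic, since that restriction vanishes only if $S\subseteq(\ker e)P$.

So $(v,q):h_E\to V'_P\oplus V'_Q$ is a section on a subobject of $W_P$, where $V'=V\oplus W$. By (E) there is an embedding $V\to V'$ under which $q$ becomes $(Eg)(v)$. Thus the cokernel of $\Sigma S\to E\,\Sigma Q$ is effaceable.
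\end{proof}

\section{Bimodules over a simple regular ring}\label{Sbimod}

Recall that a ring $R$ is \emph{von Neumann regular} when $r\in rRr$ for all $r\in R$. All its left and right modules are then flat. Bimodules are taken to be central over $k$.

\begin{theorem}\label{main1}
For a ring category $\CC$, the following are equivalent.
\begin{itemize}
\item[(i)] The category $\CC$ satisfies interpolation.
\item[(ii)] There are a simple von Neumann regular $k$-algebra $R$ and a fully faithful exact monoidal functor $\Theta$ from $\CC$ to $R$-bimodules, with image closed under subquotients, such that each $\Theta X$ is finitely generated and projective as a left module.
\item[(iii)] There is a fully faithful exact monoidal functor from $\CC$ to a biexact category, with image closed under subquotients, such that the image of every object has a right dual.
\end{itemize}
\end{theorem}
\begin{proof}
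Assume (ii). The category of $R$-bimodules is biexact since $R$ is regular, and $\Theta X\dashv\mathrm{Hom}_R(\Theta X,R)$. This gives (iii).

Assume (iii), and apply Lemma~\ref{core} to the kernel $S$ of $b:XA\to B$. The resulting $K$ lies in $\CC$, and taking $P=\II$ shows that $K=K_b$. This gives (i).

Assume (i). Starting from $\CM_0=\CC$, apply Proposition~\ref{split} repeatedly to obtain $\CM_0\to\CM_1\to\cdots$, and let $\CR$ be the colimit. It is a module in which every short exact sequence splits, and each $\CM_n\to\CR$ is faithful and exact. Since $\II$ is simple, Proposition~\ref{split}(ii) with $E=\II$ shows that every object of $\CR$ is a direct summand of every nonzero object.

Let $G\in\CR$ be the image of $\II$ and put $R=\End(G)^\op$. Every endomorphism of $G$ is a split epimorphism followed by a split monomorphism, so $R$ is regular. The image of a nonzero endomorphism has $G$ as a summand, so $R$ is simple. The functor $\CR(G,-)$ identifies $\CR$ with the finitely generated projective left $R$-modules. Under this identification $X\ox-$ becomes $\Theta X\ox_R-$, where
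\[ \Theta X=\CR(G,XG) . \]
So $\Theta$ is monoidal, exact and faithful, and $\Theta X$ is finitely generated and projective on the left.

Take $x\in\Theta X$ with image $S\subseteq XG$, and choose $E\subseteq X$ minimal with $S\subseteq EG$. Then $S\subseteq EG$ is defined in some $\CM_n$ and has full support there. By Proposition~\ref{split}(ii), there is $g\in\End(G)$ such that $Xg\circ x$ has image $EG$. As epimorphisms split, every map $G\to EG$ factors through $Xg\circ x$. Hence the sub-bimodule generated by $x$ is $\Theta E$. Since $X$ has finite length, every sub-bimodule of $\Theta X$ is of this form.

Finally, the graph of a bimodule map $\Theta A\to\Theta B$ equals $\Theta E$ for some $E\subseteq A\oplus B$. The projection $E\to A$ is invertible because $\Theta$ is faithful and exact. So $\Theta$ is full.
\end{proof}

\begin{corollary}
Every tensor category is monoidally equivalent to a full subcategory, closed under subquotients, of the bimodules over a simple von Neumann regular ring.
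\end{corollary}
\begin{proof}
The identity functor satisfies (iii).
\end{proof}

\section{Cramer's rule for braids}\label{Scramer}

From now on $\CC$ is an essentially small additive monoidal category with braiding $c$. It need not be abelian. We call $\CC$ a \emph{domain} when $\II\ne0$ and $f\ox g\ne0$ for all nonzero morphisms $f,g$.

For $w\in S_n$, let $T_w$ be the positive braid obtained from a reduced word for $w$ by using the Artin generators $\sigma_i$. Write $b_n(X)$ for the dimension of the span of the $T_w$ in $\End(X^{\ox n})$. We call $\CC$ \emph{subfactorial} when every object $X$ has $b_n(X)<n!$ for some $n$. This follows from the moderate growth condition $\dim\End(X^{\ox n})<n!$ of \cite{EP}, imposed on all objects.

Give $\CC^\op$ the braiding $c_{A,B}^{-1}$. If $w_0$ is the longest permutation then $T_w^{-1}T_{w_0}=T_{w^{-1}w_0}$. So $\CC^\op$ is a subfactorial domain whenever $\CC$ is.

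The next lemma says that, up to a nonzero denominator $a$, every morphism splits and every object satisfies a snake equation. The braid identity in its proof is the one used in \cite{EP}.

\begin{lemma}\label{cramer}
Let $\CC$ be a subfactorial domain.
\begin{itemize}
\item[(i)] For each $f:A\to B$ there are a nonzero $a:P\to P'$ and a morphism $h:PB\to P'A$ with $a\ox f=P'f\circ h\circ Pf$.
\item[(ii)] For each $X$ there are a nonzero $a:P\to P$ and morphisms $u:P\to XQ$ and $v:QX\to P$ with $Xv\circ uX=c_{P,X}\circ aX$.
\end{itemize}
\end{lemma}
\begin{proof}
We may suppose $f\ne0$. Let $n\ge1$ be least such that the morphisms $T_w\circ f^{\ox(n+1)}$, for $w\in S_{n+1}$, are linearly dependent. Put $\tau_j=\sigma_n\sigma_{n-1}\cdots\sigma_j$ for $1\le j\le n$, and $\tau_{n+1}=1$. Sorting a dependence by cosets of $S_n$ gives
\[ \sum_{j=1}^{n+1}\beta_j\tau_j\circ f^{\ox(n+1)}=0 , \]
where the $\beta_j$ are formal linear combinations of the $T_w$ with $w\in S_n$, not all zero. Let $i$ be least with $\beta_i\ne0$. Then $a=\beta_i\circ f^{\ox n}$ is nonzero by the choice of $n$.

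We have $\tau_i\sigma_m\tau_i^{-1}=\sigma_{m-1}$ for $i<m\le n$. So, for $j>i$,
\[ \tau_j\tau_i^{-1}=(\sigma_i^{-1}\cdots\sigma_{n-1}^{-1})\,\sigma_n^{-1}\,(\sigma_{n-1}\cdots\sigma_{j-1}) . \]
Braids commute with $f^{\ox(n+1)}$. Composing the dependence with $\tau_i^{-1}$ therefore gives
\[ a\ox f=\sum_{j>i}x_jB\circ\Bigl(f^{\ox(n-1)}\ox\bigl(c_{B,B}^{-1}\circ(f\ox f)\bigr)\Bigr)\circ y_jA \]
for some $x_j\in\End(B^{\ox n})$ and $y_j\in\End(A^{\ox n})$. Since $c_{B,B}^{-1}\circ(f\ox f)=Bf\circ c_{B,A}^{-1}\circ Af$, this proves (i).

For (ii), we may suppose $X\neq0$ and take $f=1_X$. Let $Q$ be a direct sum of copies of $X^{\ox(n-1)}$ indexed by $j>i$. The $y_j$ and $x_j$ assemble to $u_0:P\to QX$ and $v:QX\to P$ with $aX=vX\circ Qc_{X,X}^{-1}\circ u_0X$. Now
\[ c_{P,X}\circ vX=Xv\circ c_{Q,X}X\circ Qc_{X,X} , \]
so we can take $u=c_{Q,X}\circ u_0$.
\end{proof}

Once duals are available, denominators can be cancelled.

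\begin{lemma}\label{cancel}
In a biexact category with simple unit, let $a:P\to P'$ be a nonzero morphism between objects with left duals.
\begin{itemize}
\item[(i)] If $a\ox\xi=0$ then $\xi=0$.
\item[(ii)] If $g:PA\to P'B$ and $g':AP\to BP'$ satisfy $g\ox a=a\ox g'$, then $g=a\ox h$ for some $h:A\to B$.
\end{itemize}
\end{lemma}
\begin{proof}
The mate $\hat a:P'^*P\to\II$ is epic, which gives (i). The mate $\check a:\II\to P'P^*$ is monic. In (ii), the mates $\hat g:P'^*PA\to B$ and $\check g':A\to BP'P^*$ satisfy $B\check a\circ\hat g=\check g'\circ\hat aA$. So $\hat g$ kills the kernel of $\hat aA$ and equals $h\circ\hat aA$ for some $h$.
\end{proof}

In particular, only a domain can have a faithful monoidal functor to a tensor category.

\section{Tambara modules modulo torsion}\label{Stamb}

In this section and the next two, $\CC$ is a subfactorial domain.

A \emph{Tambara module} \cite{Tam,PS} is a bilinear functor $F$ from $\CC^\op\times\CC$ to vector spaces, with linear maps $F(A,B)\to F(ZA,ZB)$ written $x\mapsto Zx$. We write both actions of morphisms as composition. The maps are required to be natural in $A$ and $B$, to satisfy $\II x=x$ and $Z(Wx)=(ZW)x$, and to satisfy $aB\circ Px=P'x\circ aA$ for every $a:P\to P'$. We denote this last element by $a\ox x$.

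Tambara modules form a Grothendieck category $\CP$ in which kernels and colimits are pointwise. It has a right exact tensor product
\[ (FG)(A,C)=\int^BF(B,C)\ox_kG(A,B) \]
whose unit is the hom functor $H$ of $\CC$. By additivity, each element of the coend has the form $x\bullet y$ with $x\in F(B,C)$ and $y\in G(A,B)$. We set $Z(x\bullet y)=Zx\bullet Zy$, so that
\begin{equation}\label{balance}
a\ox(x\bullet y)=(a\ox x)\bullet Py=P'x\bullet(a\ox y) .
\end{equation}

The mirror image of the Cayley functor of \cite{CSV} is a monoidal functor $\Upsilon:\CC\to\CP$, given by $\Upsilon X(A,B)=\CC(A,BX)$. We usually write $X$ for $\Upsilon X$. Put $X^*(A,B)=\CC(AX,B)$. The Yoneda lemma gives
\begin{equation}\label{yoneda}
(XF)(A,C)=F(A,CX),\qquad(FX^*)(A,C)=F(AX,C) .
\end{equation}
We have $X^*\dashv X$, with composition as counit and $f\mapsto fX$ as unit. An element $y\in F(Y,\II)$ determines a morphism $Y\to F$ by $f\mapsto By\circ f$, and every morphism arises uniquely in this way. Hence
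\begin{equation}\label{gen}
\CP(X^*Y,F)=F(Y,X) ,
\end{equation}
and the objects $X^*Y$ generate $\CP$.

Call an element $x$ \emph{torsion} when $a\ox x=0$ for some nonzero $a$. For any morphism $b$, both $b\ox a$ and $a\ox b$ then kill $x$, the second because of the braiding. Since $\CC$ is a domain, it follows that the torsion elements form a submodule and that the torsion modules form a localizing subcategory of $\CP$. Let $\CG$ be the quotient category.

\begin{proposition}\label{quot}
The tensor product of $\CP$ makes $\CG$ a biexact category with simple unit, and $\Upsilon:\CC\to\CG$ is faithful. For each $\phi:A\to B$ in $\CG$ with $A,B\in\CC$, there is a nonzero $a$ in $\CC$ such that $a\ox\phi$ lies in $\CC$.
\end{proposition}
\begin{proof}
By \eqref{balance}, the product $FG$ is torsion if either factor is. We claim that $FG'\to FG$ has torsion kernel whenever $G'\subseteq G$.

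Let $x\bullet y$ be in the kernel, with $x\in F(B,C)$ and $y\in G'(A,B)$. The presheaf $F(-,C)$ is a filtered colimit of cokernels of maps $\CC(-,g)$ between representables. So there are morphisms $g:B_1\to D$ and $f:B\to D$, and elements $x_1\in F(D,C)$ and $y_1\in G(A,B_1)$, with
\[ x=x_1\circ f,\qquad x_1\circ g=0,\qquad f\circ y=g\circ y_1 . \]
Put $z=f\circ y\in G'(A,D)$, and choose $a$ and $h$ for $g$ by Lemma~\ref{cramer}(i). Then $a\ox z=(a\ox g)\circ Py_1=P'g\circ h\circ Pz$. Therefore, in $FG'$,
\[ a\ox(x\bullet y)=P'x_1\bullet(a\ox z)=P'(x_1\circ g)\bullet(h\circ Pz)=0 . \]
This proves the claim. Exchanging the two variables identifies $\CP$ with the Tambara modules on $\CC^\op$ and reverses the tensor product, so the claim holds in the other variable too. Thus the morphisms with torsion kernel and cokernel are stable under tensoring. The monoidal structure descends to $\CG$ (compare \cite{Day}), and it is exact there.

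The modules $\Upsilon X$, including $H$, have no torsion. So $H\neq0$ in $\CG$ and $\Upsilon$ remains faithful. A submodule of $H$ containing $b\ne0$ contains every $f\ox b$, hence every $b\ox f$, so the quotient by it is torsion. Thus the unit is simple.

Finally, $\phi$ is represented by a morphism $\psi:F\to\Upsilon B$, where $F\subseteq\Upsilon A$ has torsion quotient. Regard $1_A$ as an element of $\Upsilon A(A,\II)$ and choose a nonzero $a:P\to P'$ with $a\ox1_A\in F(PA,P')$. By \eqref{yoneda} and \eqref{gen}, the map $\Upsilon(aA)$ factors through $P'F$, and its composite with $P'\psi$ is the image under $\Upsilon$ of $\psi(a\ox1_A)\in\CC(PA,P'B)$.
\end{proof}

Let $\CZ$ be the centre of $\CG$. Its objects $N$ carry invertible half-braidings $FN\to NF$. It is a braided biexact category, and $\CZ\to\CG$ is faithful and exact.

\begin{proposition}\label{centre}
The functor $\Upsilon$ lifts to a braided functor $\CC\to\CZ$, and the dualities $X^*\dashv X$ lift to $\CZ$.
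\end{proposition}
\begin{proof}
For $x\in F(A,B)$ put $x\tl X=c_{B,X}^{-1}\circ Xx\circ c_{A,X}\in F(AX,BX)$. This is natural in $A$, $B$ and $X$, and it preserves $\bullet$. The hexagon axioms give $Z(x\tl X)=(Zx)\tl X$ and $(x\tl X)\tl Y=x\tl XY$. So, using \eqref{yoneda},
\[ \sigma:FX\to XF,\qquad x\bullet f\mapsto(x\tl X)\circ f , \]
is a morphism in $\CP$ which is natural and multiplicative in both $F$ and $X$. For $F=\Upsilon Y$ we have $x\tl X=Bc_{Y,X}\circ xX$, so $\sigma=\Upsilon c_{Y,X}$.

We show that $\sigma$ is invertible in $\CG$. Take $a,u,v$ from Lemma~\ref{cramer}(ii). For $z\in F(A,CX)$ put
\[ z'=c_{C,X}\circ z\in F(A,XC),\qquad \tilde z=vC\circ Qz'\in F(QA,PC) . \]
Then $\sigma(x\bullet f)'=Xx\circ f'$. Also
\begin{equation}\label{clear}
(a\ox z)'=(c_{P,X}\circ aX)C\circ Pz'=XvC\circ uXC\circ Pz'=X\tilde z\circ uA .
\end{equation}
Let $e:PA\to QAX$ be determined by $e'=uA$, and define $\rho(z)=\tilde z\bullet e$. Equation \eqref{clear} says that $\sigma(\rho(z))=a\ox z$. Conversely, let $z=\sigma(x\bullet f)$ with $f:A\to BX$. Then
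\[ \tilde z=vC\circ QXx\circ Qf'=Px\circ vB\circ Qf'=Px\circ\tilde f . \]
By \eqref{clear} for the module $H$, we have $\tilde fX\circ e=a\ox f$. Hence $\rho(z)=Px\bullet(a\ox f)=a\ox(x\bullet f)$. So $a$ kills both the kernel and the cokernel of $\sigma$.

The mate of $\sigma$ is the map $X^*F\to FX^*$ given by $g\bullet y\mapsto g\circ(y\tl X)$. After exchanging variables, this is the map $\sigma$ for $\CC^\op$, so it too is invertible in $\CG$. Its inverse is a half-braiding on $X^*$. The equations relating a morphism to its mate say precisely that the unit and counit are central.
\end{proof}

\section{Construction of $\Frac\CC$}\label{Sfrac}

Let $\CA$ be the class of objects of $\CZ$ isomorphic to finite direct sums of objects $X^*Y$. Since $\CZ$ is braided, $\CA$ is closed under tensor products and both duals. Each of its objects is a summand of a single $X^*Y$. Define $\Frac\CC$ to be the full subcategory of $\CZ$ consisting of the subquotients of objects of $\CA$.

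\begin{theorem}\label{main2}
Let $\CC$ be a subfactorial domain. Then $\Frac\CC$ is a braided tensor category and $\Upsilon:\CC\to\Frac\CC$ is a faithful braided functor. Moreover:
\begin{itemize}
\item[(i)] every object of $\Frac\CC$ is a quotient of some $X^*Y$ with $X,Y\in\CC$;
\item[(ii)] if $b_n(X)$ is exponentially bounded in $n$ for every $X\in\CC$, then so is the length of $N^{\ox n}$ for every $N\in\Frac\CC$;
\item[(iii)] if $\CC$ is biexact then $\Upsilon$ is exact.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Morphisms of $\CG$ between objects of $\CA$ are central.} Using the braiding and the dualities of $\CZ$, it suffices to treat $\phi:A\to B$ with $A,B\in\CC$. Choose $a$ as in Proposition~\ref{quot}. Since $a$ and $a\ox\phi$ are central, the difference $\xi$ of the two composites $FA\to BF$ satisfies $a\ox\xi=0$. Lemma~\ref{cancel} gives $\xi=0$.

\emph{Objects of $\CZ$ with duals are closed under kernels and cokernels.} Let $f:U\to V$ be a morphism between such objects, let $N$ be its cokernel and let $N'=\ker f^*$. By exactness of the tensor product, the counit and unit of $V^*\dashv V$ induce maps $N'N\to\II$ and $\II\to NN'$. The snake equations are inherited, because $V\to N$ is epic and $N'\to V^*$ is monic. Kernels are duals of cokernels.

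Call a subobject in $\CG$ of an object of $\CA$ \emph{finitely generated} when it is the image of an object of $\CA$. By the above, it is a subobject in $\CZ$ and has a dual. By \eqref{gen}, every subobject is a directed union of finitely generated ones.

\emph{Each $X\in\CC$ has finite length in $\CG$.} Let $0=N_0\subset N_1\subset\dots\subset N_\ell\subseteq X$ be a strict chain of finitely generated subobjects. For a word $\mathbf i=(i_1,\dots,i_n)$ in $1,\dots,\ell$, put $N_{\mathbf i}=N_{i_1}\cdots N_{i_n}\subseteq X^{\ox n}$. The braid $T_w$ maps $N_{\mathbf i}$ onto $N_{w\mathbf i}$. Let $\mathbf j$ be a rearrangement of $\mathbf i$, and consider
\[ N_{w\mathbf i}\longrightarrow(X/N_{j_1-1})\cdots(X/N_{j_n-1}) . \]
By Lemma~\ref{cancel}, this is nonzero exactly when each entry of $w\mathbf i$ is at least the corresponding entry of $\mathbf j$. That happens exactly when $w\mathbf i=\mathbf j$. So $b_n(X)$ is at least the number of rearrangements of $\mathbf i$. Taking distinct letters shows that $\ell<n$ whenever $b_n(X)<n!$. Thus all subobjects of $X$ are finitely generated and $X$ has finite length. Taking each letter $m$ times and letting $m$ grow shows also that
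\begin{equation}\label{length}
\mathrm{length}(X)\le\limsup_n b_n(X)^{1/n} .
\end{equation}

\emph{Each $X^*Y$ has finite length in $\CG$.} Take $a,u,v$ for $X$ from Lemma~\ref{cramer}(ii), and let $L\neq0$ be the image of $a$ in $\CZ$. The mates
\begin{equation}\label{adjugate}
X^*P\xra{\ \hat u\ }Q\xra{\ \check v\ }PX^*
\end{equation}
have composite $aX^*\circ c_{P,X^*}^{-1}$, whose image is $LX^*$. So $LX^*Y$ is a subquotient of $QY$. Since $L\ox-$ is faithful and exact, the length of $X^*Y$ is at most that of $QY$.

It follows that all subobjects of objects of $\CA$ are finitely generated. Hence $\Frac\CC$ is a tensor category and (i) holds.

For (ii), cabling takes positive permutation braids to positive permutation braids, so $b_m(Z^{\ox n})\le b_{mn}(Z)$. By \eqref{length}, the length of $Z^{\ox n}$ is exponentially bounded for $Z\in\CC$. Now use that $L^{\ox n}(X^*Y)^{\ox n}$ is a subquotient of $(QY)^{\ox n}$.

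For (iii), the functor $\Upsilon$ is left exact already with values in $\CP$. Let $p:A\to B$ be epic in $\CC$. Cancelling the epimorphism $Pp$ in Lemma~\ref{cramer}(i) gives $aB=P'p\circ h$. So the cokernel map $q$ of $\Upsilon p$ satisfies $a\ox q=0$, and $q=0$.
\end{proof}

\section{Universality of $\Frac\CC$}\label{Suniv}

\begin{theorem}\label{univ}
Let $\CC$ be a subfactorial domain and $\CD$ a braided tensor category. Restriction along $\Upsilon$ is an equivalence from the groupoid of exact braided functors $\Frac\CC\to\CD$ to the groupoid of faithful braided functors $\CC\to\CD$.
\end{theorem}
\begin{proof}
Exact monoidal functors between tensor categories are faithful, since $\II$ is a quotient of $N^*N$ for $N\neq0$. So restriction is well defined.

Let $\Phi:\CC\to\CD$ be faithful and braided; we omit it from the notation. Put $RM(A,B)=\CD(A,BM)$. This defines a lax monoidal functor $R:\CD\to\CP$, with structure maps $x\bullet y\mapsto xM'\circ y$ from $RM\,RM'$ to $R(MM')$.

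We first show that $\CG(F,RM)=\CP(F,RM)$. By Lemma~\ref{cancel}(i), $RM$ has no torsion. It remains to extend a given $\psi:F'\to RM$ to $F\supseteq F'$ when $F/F'$ is torsion. For $x\in F(A,B)$, choose a nonzero $a:P\to P'$ with $a\ox x\in F'$, and put $g=\psi(a\ox x):PA\to P'BM$. From $c_{P',P'}\circ(a\ox a)=(a\ox a)\circ c_{P,P}$ we obtain
\[ c_{P',P'}BM\circ(a\ox g)=(a\ox g)\circ c_{P,P}A . \]
By naturality of the braiding, this says that $g\ox a=a\ox g'$, where $g'=c_{P',BM}\circ g\circ c_{P,A}^{-1}$. So $g=a\ox h$ for a unique $h$, by Lemma~\ref{cancel}. Put $\psi(x)=h$. Passing to common denominators and cancelling them shows that this is independent of $a$ and is a morphism of Tambara modules.

Now \eqref{gen} gives $\CG(X^*Y,RM)=\CD(X^*Y,M)$. By Theorem~\ref{main2}(i), each $N\in\Frac\CC$ is a cokernel of a map between objects $X^*Y$. So there is a right exact functor $\Psi:\Frac\CC\to\CD$ with
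\[ \CD(\Psi N,M)=\CG(N,RM),\qquad \Psi\circ\Upsilon=\Phi . \]
The lax structure of $R$ gives $\Psi$ an oplax structure $\delta_{N,N'}:\Psi(NN')\to\Psi N\,\Psi N'$, which extends the monoidal structure of $\Phi$. By \eqref{yoneda}, we have $R(MY^*)=(RM)Y^*$ and $R(XM)=X(RM)$. These give bijections
\begin{align*}
\CD((\Psi N)Y,M)&=\CG(N,(RM)Y^*)=\CG(NY,RM),\\
\CD(X^*\Psi N,M)&=\CG(N,X(RM))=\CG(X^*N,RM).
\end{align*}
Evaluation on elements shows that they are the maps induced by $\delta_{N,Y}$ and $\delta_{X^*,N}$. So these two are invertible.

In $RM$ we have $x\tl Y=Bc_{M,Y}\circ xY$, because $\Phi$ is braided. Hence
\[ \delta_{Y,N}\circ\Psi c_{N,Y}=c_{\Psi N,Y}\circ\delta_{N,Y} , \]
and $\delta_{Y,N}$ is invertible too. Then so is $\delta_{X^*Y,N}$, and by right exactness so is every $\delta$. The objects $N'$ for which $\Psi$ preserves $c_{-,N'}$ include those of $\CC$ and are closed under duals, tensor products and quotients. So $\Psi$ is braided. Being right exact and preserving duals, it is exact.

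Finally, let $\Psi,\Psi'$ be exact and braided, and let $\theta:\Psi\circ\Upsilon\cong\Psi'\circ\Upsilon$ be monoidal. By Proposition~\ref{quot} and Lemma~\ref{cancel}, $\theta$ is natural for all morphisms of $\Frac\CC$ between objects of $\CC$. Its component at $X^*$ is forced to be the mate of $\theta_X^{-1}$. Every morphism between objects of $\CA$ is built from morphisms between objects of $\CC$ by means of units, counits and braidings. So $\theta$ extends uniquely to $\CA$, and then uniquely to cokernels.
\end{proof}

\section{Fibre functors and rigidity}\label{Sapp}

In a biexact category, the image of $f\ox g$ is the tensor product of the images. So a ring category is a domain exactly when it has \emph{no zero divisors}, meaning that $XY\ne0$ for all nonzero objects $X,Y$.

Suppose that a subfactorial domain $\CC$ is biexact, and let $\phi:A\to B$ be a morphism of $\Frac\CC$ with $A,B\in\CC$. Take $a$ as in Proposition~\ref{quot} and put $L=\im a$. Since $\Upsilon$ is faithful and exact, $a\ox\phi$ factors in $\CC$ through a map $LA\to LB$. Thus
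\begin{equation}\label{denominator}
L\phi\text{ lies in }\CC\text{ for some nonzero }L\in\CC .
\end{equation}

Let $k$ be algebraically closed of characteristic $0$. Deligne's theorem \cite[0.5, 0.6]{Del} states that a symmetric tensor category with $\End(\II)=k$, in which the length of $N^{\ox n}$ is exponentially bounded for every $N$, has an exact symmetric monoidal functor to finite-dimensional super vector spaces. The duals can be dispensed with.

\begin{corollary}
Let $k$ be algebraically closed of characteristic $0$, and let $\CC$ be a symmetric ring category with finite-dimensional homs. Then $\CC$ has a faithful exact symmetric monoidal functor to finite-dimensional super vector spaces if and only if it has no zero divisors and the length of $X^{\ox n}$ is exponentially bounded for every $X$.
\end{corollary}
\begin{proof}
The conditions are clearly necessary. If they hold then $b_n(X)\le\mathrm{length}(X^{\ox n})^2$ is exponentially bounded, so Theorem~\ref{main2} applies. The category $\Frac\CC$ is symmetric, because triviality of the double braiding passes to duals, tensor products and quotients. By \eqref{denominator}, each element of the field $\End(\II)$ of $\Frac\CC$ acts on some nonzero $L$ by an endomorphism in $\CC$. It is therefore algebraic over $k$, and so lies in $k$. Apply Deligne's theorem to $\Frac\CC$.
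\end{proof}

Etingof and Penneys \cite{EP} proved that a semisimple braided category of moderate growth is rigid if every simple $X$ has $\II$ as a summand of some $YX$. The following removes semisimplicity and asks only for a composition factor. The field $k$ is arbitrary.

\begin{corollary}
A subfactorial braided ring category $\CC$ is a tensor category if and only if, for every nonzero $L$, the unit is a subquotient of some $ZL$.
\end{corollary}
\begin{proof}
For necessity take $Z=L^*$. Conversely, the condition excludes zero divisors, since any $W$ is a subquotient of $ZLW$. We show that $\Upsilon$ is an equivalence. Given $L\ne0$, choose $S'\subset S\subseteq ZL$ in $\CC$ with $S/S'\cong\II$.

If $L\phi$ lies in $\CC$, then so do $ZL\phi$ and the induced morphism $(S/S')\phi$. By \eqref{denominator}, $\Upsilon$ is full.

Let $N$ be a subobject in $\Frac\CC$ of $A\in\CC$. It is the image of some $\phi:X^*Y\to A$. With the notation of \eqref{adjugate}, the morphism $\lambda=P\phi\circ\check vY:QY\to PA$ lies in $\CC$ and satisfies $LN\subseteq\im\lambda\subseteq PN$. So $LN=\im\lambda\cap LA$ lies in $\CC$. Then so does $SN=SA\cap ZLN$, and so does its image $N$ in $(S/S')A$. Thus $\CC$ is closed under subquotients.

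Finally, $LX^*$ is a subquotient of $Q$, and $X^*$ is a subquotient of $ZLX^*$. So $X^*$ lies in $\CC$, and Theorem~\ref{main2}(i) completes the proof.
\end{proof}

\section{A comment on the hypotheses}\label{Scomm}

The growth condition in Theorem~\ref{main2} cannot be omitted. Let $k$ have characteristic $p$ and take $t\in k\setminus\mathbb F_p$. The additive envelope of the oriented Brauer category with loop value $t$ is a domain, because juxtaposition of diagrams is injective on bases. Its generator has $\dim\End(X^{\ox n})=n!$ for all $n$. It has no braided functor to a braided tensor category. Indeed, the image would generate a symmetric tensor category, and dimensions in such a category lie in $\mathbb F_p$ \cite{EHO}.

Theorem~\ref{main1} needs neither a braiding nor a growth condition, but it does not provide duals for the adjoined duals. The obstacle to repeating it is that the bimodules generated by the $\Theta X$ and their duals need not have finite length, and we have not shown that they satisfy any form of interpolation. We do not know whether every ring category satisfying interpolation has a faithful exact monoidal functor to a rigid abelian category with simple unit.

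\begin{thebibliography}{00}

\bibitem{CEO} Kevin Coulembier, Pavel Etingof and Victor Ostrik, \textit{Tensor ideals of abelian type and quantum groups}, arXiv:2511.08859.

\bibitem{CEOP} Kevin Coulembier, Pavel Etingof, Victor Ostrik and Bregje Pauwels, \textit{Monoidal abelian envelopes with a quotient property}, J. Reine Angew. Math. \textbf{794} (2023) 179--214.

\bibitem{CSV} Kevin Coulembier, Ross Street and Michel Van den Bergh, \textit{Freely adjoining monoidal duals}, Math. Structures Comput. Sci. \textbf{31} (2021) 748--768.

\bibitem{Day} Brian Day, \textit{Note on monoidal localisation}, Bull. Austral. Math. Soc. \textbf{8} (1973) 1--16.

\bibitem{Del} Pierre Deligne, \textit{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002) 227--248.

\bibitem{Delp} Antonin Delpeuch, \textit{Autonomization of monoidal categories}, arXiv:1411.3827.

\bibitem{EGNO} Pavel Etingof, Shlomo Gelaki, Dmitri Nikshych and Victor Ostrik, \textit{Tensor Categories}, Math. Surveys and Monographs \textbf{205} (Amer. Math. Soc., 2015).

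\bibitem{EHO} Pavel Etingof, Nate Harman and Victor Ostrik, \textit{$p$-adic dimensions in symmetric tensor categories in characteristic $p$}, Quantum Topol. \textbf{9} (2018) 119--140.

\bibitem{EP} Pavel Etingof and David Penneys, \textit{Rigidity of non-negligible objects of moderate growth in braided categories}, arXiv:2412.17681.

\bibitem{FGH} Johannes Flake, Jonathan Gruber and Thorsten Heidersdorf, \textit{An abelian envelope without the quotient property}, arXiv:2609.17467.

\bibitem{Gab} Pierre Gabriel, \textit{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962) 323--448.

\bibitem{Hai} Ph\`ung H\^o Hai, \textit{An embedding theorem for abelian monoidal categories}, Compositio Math. \textbf{132} (2002) 27--48.

\bibitem{Kel} G. Max Kelly, \textit{Many-variable functorial calculus I}, Lecture Notes in Math. \textbf{281} (Springer-Verlag, 1972) 66--105.

\bibitem{Mal} Anatoly Malcev, \textit{On the immersion of an algebraic ring into a field}, Math. Ann. \textbf{113} (1937) 686--691.

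\bibitem{McR} Robert McRae, \textit{Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras}, arXiv:2611.17732.

\bibitem{OS} Peter O'Sullivan, \textit{Super Tannakian hulls}, arXiv:2012.15703.

\bibitem{PS} Craig Pastro and Ross Street, \textit{Doubles for monoidal categories}, Theory Appl. Categ. \textbf{21} (2008) 61--75.

\bibitem{Popa} Sorin Popa, \textit{An axiomatization of the lattice of higher relative commutants of a subfactor}, Invent. Math. \textbf{120} (1995) 427--445.

\bibitem{SR} Neantro Saavedra Rivano, \textit{Cat\'egories Tannakiennes}, Lecture Notes in Math. \textbf{265} (Springer-Verlag, 1972).

\bibitem{Tam} Daisuke Tambara, \textit{Distributors on a tensor category}, Hokkaido Math. J. \textbf{35} (2006) 379--425.

\end{thebibliography}
\end{document}
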